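# A short proof of the fluctuation theorem for exclusion processes with long jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves and Jara proved that the stationary density fluctuations of the exclusion process with rates $c^\pm|z|^{-1-\alpha}$ converge to a fractional Ornstein–Uhlenbeck process when $\alpha<3/2$. When $\alpha=3/2$, they proved that the fluctuations are tight and that all limit points are energy solutions of the fractional Burgers equation. We give a short, complete proof of both statements. The nonlinear term is handled by a single inequality, which bounds the cost of moving one factor in a product of two occupation variables. It follows from the inequalities of Bessel and Cauchy–Schwarz, and it replaces the one-block, two-block and multiscale estimates of earlier proofs.

## 1. The theorem

Fix $\alpha\in(0,3/2]$, $\rho\in(0,1)$, $T>0$ and $c^\pm\ge0$ with $c^++c^->0$. Put $\chi=\rho(1-\rho)$. For real $w\ne0$ let
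$$p(w)=c^{\operatorname{sgn}w}|w|^{-1-\alpha},\qquad p_\rho(w)=(1-\rho)p(w)+\rho\,p(-w).$$
Sums over $x$ run over $\mathbb Z$, and sums over $z$ run over $\mathbb Z\setminus\{0\}$. The exclusion process on $\{0,1\}^{\mathbb Z}$ has generator
$$LG(\eta)=\sum_{x,z}p(z)\,\eta(x)(1-\eta(x+z))\,\nabla_{x,x+z}G(\eta),$$
where $\nabla_{x,y}G$ is the change in $G$ when $\eta(x)$ and $\eta(y)$ are exchanged. The Bernoulli product measure $\mu$ of density $\rho$ is invariant. Let $\eta^n_t$ be the process with generator $n^\alpha L$ started from $\mu$, and write $\xi_x(\eta)=\eta(x)-\rho$.

Let $\theta(w)$ be $0$, $w\mathbf 1_{|w|\le1}$ or $w$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. The fluctuation field in the moving frame is
$$Y^n_t(g)=\frac1{\sqrt n}\sum_x\xi_x(\eta^n_t)\,g(x_t),\qquad x_t=\frac xn-b_nt,\qquad b_n=n^\alpha\sum_zp_\rho(z)\theta(z/n).$$
Write $\Delta_wf=f(\cdot+w)-f$, let $\|\cdot\|$ be the $L^2(\mathbb R)$ norm, and set
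$$\mathcal Lf=\int p_\rho(w)\big(\Delta_wf-\theta(w)f'\big)\,dw,\qquad \mathcal E(f)=\frac12\int p(w)\|\Delta_wf\|^2\,dw.$$
In the notation of [1], $nb_n=(1-2\rho)m_n^\alpha$, $\mathcal L=\mathcal L^\rho$ and $\mathcal E(f)=\langle f,-\mathcal L^{1/2}f\rangle$, where $\mathcal L^{1/2}$ denotes the symmetric part of $\mathcal L$. The limiting equation is
$$dY_t=\mathcal L^*Y_t\,dt+m\nabla Y_t^2\,dt+\sqrt{2\chi(-\mathcal L^{1/2})}\,dW_t,\tag{1}$$
where we put $m=0$ if $\alpha<3/2$ and $m=\sum_z zp(z)$ if $\alpha=3/2$.

**Solutions.** Let $\mathcal S$ be the Schwartz space. A *test function* is an element of $C^1([0,T];\mathcal S)$, and a prime denotes the space derivative. An $\mathcal S'$-valued process $Y$ is *stationary* if each $Y_t$ is a white noise of variance $\chi$. In that case $Y_t(g)$ extends by isometry to all $g\in L^2(\mathbb R)$.

Let $\iota_\varepsilon=\varepsilon^{-1}h(\cdot/\varepsilon)$, where $h\ge0$ has integral one, has bounded variation, and satisfies $h(u)\le C(1+|u|)^{-2}$. This covers Schwartz kernels and the kernel $\mathbf 1_{(0,1]}$ used in [1]. Define
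$$R_t(Y,f)=Y_t(f_t)-Y_0(f_0)-\int_0^tY_r\big((\partial_r+\mathcal L)f_r\big)\,dr,$$
$$A^\varepsilon_{s,t}(Y,f)=\int_s^t\!\!\int (Y_r*\iota_\varepsilon)(u)^2\,f_r'(u)\,du\,dr.$$

A stationary $Y$ is an *Ornstein–Uhlenbeck solution* if, for every test function $f$, the process $R_t(Y,f)$ is a continuous martingale in the filtration of $Y$ with quadratic variation
$$2\chi\int_0^t\mathcal E(f_r)\,dr.\tag{2}$$
It is an *energy solution* of (1) if, for every test function $f$,
$$E\big(A^\varepsilon_{s,t}(Y,f)-A^\delta_{s,t}(Y,f)\big)^2\le C\,\varepsilon^{1/2}(t-s)\sup_r\|f_r'\|^2\qquad(0<\delta<\varepsilon<1),\tag{3}$$
and $R_t(Y,f)+mA_t(Y,f)$ is such a martingale. Here $A_t$ is a continuous version of the $L^2$ limit of $A^\varepsilon_{0,t}$ as $\varepsilon\to0$.

**Theorem** ([1, Theorems 2.12 and 2.13]). *The sequence $Y^n$ is tight in $D([0,T];\mathcal S')$ for the $J_1$ topology.*

1. *If $\alpha<3/2$, it converges in law to the stationary Ornstein–Uhlenbeck solution, which is unique in law.*
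2. *If $\alpha=3/2$, every limit point is a stationary energy solution of (1).*

**The exponents in (3).** Definition 2.9 of [1] prints the factor $\varepsilon(t-s)^\beta$, with $\beta\in(0,1)$. These exponents are interchanged. The estimate derived in [1, §4.4.4] has the factor $\varepsilon^{1/2}(t-s)$, and the later paper [5] states the definition with $\varepsilon^\beta(t-s)$. The appendix shows that the power $\varepsilon^{1/2}$ is optimal. If one uses $\iota_{\varepsilon^2}$ as the approximation of the identity, then (3) also gives the printed inequality, for every $\beta\in(0,1)$.

## 2. Earlier proofs and what is new

The difficulty of the theorem lies in the quadratic part of the drift. The proof in [1] builds on the second-order Boltzmann–Gibbs principle of [2]. It uses a truncation of the jumps, a spectral gap inequality, the equivalence of ensembles and two multiscale schemes, and it treats four ranges of $\alpha$ separately.

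Sethuraman [3] proved related results for zero-range processes with nearest-neighbour asymmetry. Gonçalves, Jara and Simon [4] removed the spectral gap from the nearest-neighbour argument but kept the multiscale analysis. Cardoso and Gonçalves [5] treated long jumps with reservoirs, again by multiscale analysis.

The simplest treatment I know is that of Cannizzaro, Cardoso, Gräfner and Occelli [6], for a three-species version of the model. They replace the multiscale analysis of [1, §4.4.3] by two steps, a one-block estimate and a two-block estimate. By adapting [7], they also obtain uniqueness of the limit at the exponent $3/2$. That uniqueness is not part of the theorem above, and I do not address it.

**The new proof has a single replacement estimate**, Proposition 3. It compares two individual products, $\xi_x\xi_y$ and $\xi_x\xi_{y'}$, at any distance. The rest of the nonlinear analysis is the triangle inequality and dominated convergence. In particular:

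- There is no one-block/two-block scheme, iteration over scales, spectral gap, equivalence of ensembles or truncation of jumps.
- One formula, (11), gives tightness of the drift for all $\alpha\le3/2$ and its vanishing for all $\alpha<3/2$.
- The Burgers term is identified directly for every kernel $h$ as above, and it does not depend on $h$.

Several ingredients have precedents. Lemma 1 is a form of the Kipnis–Varadhan inequality [8, 9]. Lemma 2 is a discrete form of the Sobolev embedding $H^{3/4}\subset C^{1/4}$. Keeping one factor fixed while replacing the other is an idea used in [4]. Estimating a quadratic function through its two-particle coefficients is the duality method; see [9, 10, 11], and [12] for a continuum counterpart. Lemma 7 is in the spirit of [13], and the Ornstein–Uhlenbeck uniqueness argument follows [14]. Everything needed from these sources is proved below.

**Standard tools.** We use Dynkin's formula, Kolmogorov's continuity and tightness criteria, and the following facts. No result of [1] is used.

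- Local functions are a core for $L$ in $L^2(\mu)$ [15].
- If a generator $\Lambda$ has semigroup $P$ and $V$ is $C^1$ in time, then $U_r=\int_r^tP_{r'-r}V_{r'}\,dr'$ is a classical solution of $-\partial_rU=\Lambda U+V$ [16, §4.2].
- *Mitoma's criterion* [17]. If $Y^n(g)$ is tight in $D([0,T];\mathbb R)$ for each $g\in\mathcal S$, then $Y^n$ is tight in $D([0,T];\mathcal S')$, and every subsequence has a further subsequence converging in law.
- *The martingale central limit theorem* [18, Theorem 7.1.4]. Let $M^n$ be square-integrable martingales starting at $0$, with jumps bounded by constants tending to $0$. Suppose their brackets are continuous and converge in probability at each time to a continuous deterministic function $c(t)$. Then $M^n$ converges in law to a Brownian motion run at time $c(t)$.

**Notation.** We write $\|\cdot\|_2$ for the $L^2$ norm of a random variable and $\langle\cdot,\cdot\rangle_\mu$ for the inner product of $L^2(\mu)$. Always $0\le s<t\le T$ and $\tau=t-s$. Constants $C$ depend only on $\alpha,c^\pm,\rho,T,h$. Constants $C_f$ may also depend on $f$.

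For an integrable function $\varphi$ of bounded variation and any $u\in\mathbb R$,
$$\Big|\frac1n\sum_x\varphi(u+x/n)-\int\varphi\Big|\le\frac{\mathrm{TV}(\varphi)}n.\tag{4}$$
Define $|g|_n^2=\sup_{r,u}n^{-1}\sum_xg_r(u+x/n)^2$. Since $\mathrm{TV}(g^2)\le\|g\|_{H^1}^2$, we have
$$|g|_n^2\le\sup_r\big(\|g_r\|^2+n^{-1}\|g_r\|_{H^1}^2\big).\tag{5}$$
For a test function $f$, each of $\|\Delta_wf_r\|_\infty$, $\|\Delta_wf_r\|_{H^1}$ and $|\Delta_wf|_n$ is at most $C_f(|w|\wedge1)$.

## 3. The cost of moving one factor

Since $\mu$ is invariant under the dynamics and under exchanges, the Dirichlet form of a local function $G$ is
$$D(G):=\langle G,-LG\rangle_\mu=\frac{c^++c^-}4\sum_{y<y'}\frac{\|\nabla_{y,y'}G\|^2_{L^2(\mu)}}{(y'-y)^{1+\alpha}}.\tag{6}$$

**Lemma 1.** *Let $V\in C^1([s,t];L^2(\mu))$ satisfy $|\langle V_r,G\rangle_\mu|\le K\,D(G)^{1/2}$ for all $r$ and all local $G$. Then*
$$E\Big(\int_s^tV_r(\eta^n_r)\,dr\Big)^2\le2K^2\tau n^{-\alpha}.$$

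*Proof.* The hypothesis extends from the core to the domain of $L$. Let $P$ be the semigroup of $n^\alpha L$ and put $U_r=\int_r^tP_{r'-r}V_{r'}\,dr'$. By the Markov property, the second moment equals $2J$, where $J=\int_s^t\langle V_r,U_r\rangle_\mu\,dr$. Since $V=-\partial_rU-n^\alpha LU$ and $U_t=0$,
$$J=\tfrac12\|U_s\|^2_{L^2(\mu)}+n^\alpha\int_s^tD(U_r)\,dr.$$
Hence $J\le K\int_s^tD(U_r)^{1/2}dr\le K(\tau n^{-\alpha}J)^{1/2}$, so $J\le K^2\tau n^{-\alpha}$. ∎

**Lemma 2.** *For real numbers $a_1,\dots,a_N$,*
$$(a_N-a_1)^2\le8\sqrt N\,S,\qquad\text{where } S=\sum_{i<k}\frac{(a_k-a_i)^2}{(k-i)^{5/2}}.$$

*Proof.* Let $\bar a_k$ be the mean of $a_1,\dots,a_k$. Summing the identity $\bar a_k-\bar a_{k-1}=(a_k-\bar a_{k-1})/k$ gives
$$\bar a_N-a_1=\sum_{i<k}\frac{a_k-a_i}{k(k-1)}.$$
By Cauchy–Schwarz,
$$(\bar a_N-a_1)^2\le S\sum_{i<k}\frac{(k-i)^{5/2}}{k^2(k-1)^2}\le S\sum_{k=2}^Nk^{-1/2}\le2\sqrt N\,S.$$
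Reversing the sequence gives the same bound for $(\bar a_N-a_N)^2$. ∎

For a test function $g$ and integers $i,j$, define
$$Q^{i,j}(g)=\int_s^t\sum_xg_r(x_r)\,(\xi_{x+i}\,\xi_{x+j})(\eta^n_r)\,dr.$$
The dependence on $n,s,t$ is suppressed. Note that $Q^{i,j}=Q^{j,i}$.

**Proposition 3.** *If $j\ne i$ and $k\ne i$, then*
$$\|Q^{i,j}(g)-Q^{i,k}(g)\|_2\le C\,\tau^{1/2}\,n^{(1-\alpha)/2}\,|j-k|^{1/4}\,|g|_n.\tag{7}$$

*Proof.* Fix a local function $G$. For $y\ne x$ put $\phi_x(y)=\langle G,\xi_x\xi_y\rangle_\mu$, and let
$$S_x=\sum_{\substack{y<y'\\ y,y'\ne x}}\frac{(\phi_x(y')-\phi_x(y))^2}{(y'-y)^{5/2}}.$$
For distinct $x,y,y'$, exchange invariance gives
$$\phi_x(y')-\phi_x(y)=\langle\nabla_{y,y'}G,\ \xi_x\xi_y\rangle_\mu.$$
For fixed $y$, the functions $\xi_x\xi_y$ with $x\ne y$ are orthogonal and have norm $\chi\le1$. Apply Bessel's inequality to the sum over $x$, and then use (6) and $1+\alpha\le5/2$:
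$$\sum_xS_x\le\sum_{y<y'}\frac{\|\nabla_{y,y'}G\|^2_{L^2(\mu)}}{(y'-y)^{5/2}}\le C\,D(G).$$

Next apply Lemma 2 to the values of $\phi_x$ at the consecutive sites from $y$ to $y'$, skipping $x$ if it lies between them. Skipping one site changes distances by a factor of at most $2$, so
$$|\phi_x(y')-\phi_x(y)|\le C|y'-y|^{1/4}S_x^{1/2}\qquad(y,y'\ne x).$$
Therefore $V_r=\sum_xg_r(x_r)\,\xi_{x+i}(\xi_{x+j}-\xi_{x+k})$ satisfies
$$|\langle V_r,G\rangle_\mu|\le C|j-k|^{1/4}\sum_x|g_r(x_r)|\,S_{x+i}^{1/2}\le C|j-k|^{1/4}\sqrt n\,|g|_n\,D(G)^{1/2}.$$
Lemma 1 gives (7). ∎

**Corollary 4.** *Uniformly in $z\ne0$,*
$$\|Q^{0,z}(g)\|_2\le C\,\tau^{2/3}\,n^{1/2-\alpha/3}\,|g|_n.\tag{8}$$

*Proof.* Let $\bar Q$ be the average of $Q^{0,k}(g)$ over the $\ell$ consecutive integers $k$ that start at $z$ and move away from $0$. These $k$ have the same sign, so the products $\xi_x\xi_{x+k}$ are orthogonal for distinct pairs $(x,k)$. By stationarity, $\|\bar Q\|_2\le\tau(n/\ell)^{1/2}|g|_n$. Together with (7), this gives
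$$\|Q^{0,z}(g)\|_2\le C\Big(\tau n^{1/2}\ell^{-1/2}+\tau^{1/2}n^{(1-\alpha)/2}(\ell-1)^{1/4}\Big)|g|_n.$$
Take $\ell=\lceil(\tau n^\alpha)^{2/3}\rceil$. ∎

## 4. The quadratic drift

Fix a test function $f$. Insert the identity
$$\eta(x)(1-\eta(y))=\chi+(1-\rho)\xi_x-\rho\,\xi_y-\xi_x\xi_y$$
into Dynkin's formula for $Y^n_t(f_t)$. All sums converge absolutely. The constant term sums to zero, the two linear terms combine into $p_\rho$, and the moving frame contributes $-b_nf'$. We obtain the martingale
$$M^n_t=Y^n_t(f_t)-Y^n_0(f_0)-\int_0^tY^n_r\big((\partial_r+\mathcal L_n)f_r\big)\,dr+B^n_{0,t},\tag{9}$$
where
$$\mathcal L_nf=n^\alpha\sum_zp_\rho(z)\big(\Delta_{z/n}f-\theta(z/n)f'\big),\qquad B^n_{s,t}=n^{\alpha-1/2}\sum_zp(z)\,Q^{0,z}(\Delta_{z/n}f).\tag{10}$$

**Proposition 5.** *We have $\|B^n_{s,t}\|_2\le C_f\,\tau^{2/3}$ for all $n$. As $n\to\infty$, in $L^2$,*
$$B^n_{s,t}\to0\quad\text{if }\alpha<3/2,\qquad\qquad B^n_{s,t}-m\,Q^{0,1}(f')\to0\quad\text{if }\alpha=3/2.$$

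*Proof.* Put $\gamma=2\alpha/3\le1$. By (8),
$$\|B^n_{s,t}\|_2\le C_f\,\tau^{2/3}\sum_zp(z)\,n^\gamma\Big(\frac{|z|}n\wedge1\Big).\tag{11}$$
Each summand is at most $p(z)|z|^\gamma$, which is summable because $\gamma<\alpha$. This proves the uniform bound. If $\alpha<3/2$, then $\gamma<1$, so each summand tends to $0$, and so does the sum.

If $\alpha=3/2$, write
$$B^n_{s,t}-mQ^{0,1}(f')=\sum_zp(z)\Big[Q^{0,z}\big(n\Delta_{z/n}f-zf'\big)+z\big(Q^{0,z}(f')-Q^{0,1}(f')\big)\Big].$$
By (8), the bracket has $L^2$ norm at most $C_f|z|$. For fixed $z$, its first term tends to $0$ by (8), since $|n\Delta_{z/n}f-zf'|_n\to0$. Its second term is $O(n^{-1/4})$ by (7). Since $\sum_z|z|p(z)<\infty$, dominated convergence applies. ∎

The same inequality (7) compares $Q^{0,1}(f')$ with the square of the mollified field.

**Proposition 6.** *If $\alpha=3/2$, then for every $\varepsilon\in(0,1)$,*
$$\limsup_{n\to\infty}\big\|A^\varepsilon_{s,t}(Y^n,f)-Q^{0,1}(f')\big\|_2\le C\,\tau^{1/2}\varepsilon^{1/4}\sup_r\|f_r'\|.$$

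*Proof.* Let $i\ne j$. By symmetry we may assume $j\ne0$. Applying (7) to the two moves $(i,j)\to(0,j)\to(0,1)$ gives
$$\|Q^{i,j}(g)-Q^{0,1}(g)\|_2\le C\tau^{1/2}n^{-1/4}\big(|i|^{1/4}+|j|^{1/4}\big)|g|_n.\tag{12}$$

In the integral defining $A^\varepsilon_{s,t}$, write $u=x_r+\lambda/n$ with $x\in\mathbb Z$ and $\lambda\in[0,1)$. Then
$$(Y^n_r*\iota_\varepsilon)(u)=\sqrt n\sum_iq_i\,\xi_{x+i}(\eta^n_r),\qquad q_i=\frac1{\varepsilon n}\,h\Big(\frac{\lambda-i}{\varepsilon n}\Big).$$
With $g=f'(\cdot+\lambda/n)$, this gives the exact identity
$$A^\varepsilon_{s,t}(Y^n,f)=\int_0^1\sum_{i,j}q_iq_j\,Q^{i,j}(g)\,d\lambda.$$
For $\varepsilon n\ge1$, (4) and the decay of $h$ give, uniformly in $\lambda$,
$$\sum_iq_i=1+O\Big(\frac1{\varepsilon n}\Big),\qquad\sum_iq_i^2\le\frac C{\varepsilon n},\qquad\sum_iq_i|i|^{1/4}\le C(\varepsilon n)^{1/4}.$$
In particular $\sigma:=\sum_{i\ne j}q_iq_j\to1$. The integrand minus $Q^{0,1}(f')$ equals
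$$\sum_{i\ne j}q_iq_j\big(Q^{i,j}(g)-Q^{0,1}(g)\big)\;+\;Q^{0,1}(\sigma g-f')\;+\;\sum_iq_i^2\,Q^{i,i}(g).$$
We bound the three terms in $L^2$, uniformly in $\lambda$.

- By (12), the first is at most $C\tau^{1/2}\varepsilon^{1/4}|f'|_n$. By (5), $\limsup_n|f'|_n\le\sup_r\|f_r'\|$.
- The second tends to $0$ by (8), since $|\sigma g-f'|_n\to0$.
- In the third, $\sum_xg_r(x_r)\xi_{x+i}^2$ has variance $O(n)$ by independence. Its mean is $O(1)$ by (4), because $\int g_r=0$. So the third term is $O(\varepsilon^{-1}n^{-1/2})$. ∎

This completes the analysis of the nonlinearity. The remaining steps are the usual ones.

## 5. Tightness

We need one fact about Riemann sums. Let $F$ be piecewise continuous on $\mathbb R\setminus\{0\}$, with values in $\mathbb R$ or $H^1$. Suppose that the norm of $p(w)F(w)$ is at most $K\min(|w|^{-a},|w|^{-b})$, with $0\le a<1<b$. Then
$$n^\alpha\sum_zp(z)F(z/n)=\frac1n\sum_zp(z/n)F(z/n)\longrightarrow\int p(w)F(w)\,dw,\tag{13}$$
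and the sums are bounded in terms of $K,a,b$. To see this, round $w$ away from $0$ to the grid $n^{-1}\mathbb Z$ and use dominated convergence. The same holds with $p_\rho$ in place of $p$.

**The linear term.** Take $F(w)=\Delta_wf_r-\theta(w)f_r'\in H^1$. Near $0$ its norm is $O(|w|)$ if $\alpha<1$ and $O(w^2)$ otherwise. At infinity its norm is $O(1)$ if $\alpha\le1$ and $O(|w|)$ otherwise. So (13) applies: $\mathcal L_nf_r\to\mathcal Lf_r$ in $H^1$, with norms bounded uniformly in $n$ and $r$. By (5) and (9),
$$\Big\|\int_s^tY^n_r(\mathcal L_nf_r)\,dr\Big\|_2\le C_f\,\tau,\qquad\big\|M^n_t-R_t(Y^n,f)-B^n_{0,t}\big\|_2\to0.\tag{14}$$

**The martingale.** The jumps of $M^n$ are at most $C_fn^{-1/2}$. Its bracket is $\int_0^t\Gamma^n_r\,dr$, where
$$\Gamma^n_r=n^\alpha\sum_zp(z)\Big[\frac1n\sum_x\eta^n_r(x)\big(1-\eta^n_r(x+z)\big)\,(\Delta_{z/n}f_r)(x_r)^2\Big].$$
Fix $z$ and put $d=(|z|/n)\wedge1$. By (4), the expression in square brackets has mean $\chi\|\Delta_{z/n}f_r\|^2+O(d^2/n)$. Each of its summands is correlated with at most two others, so its variance is $O(d^4/n)$.

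By (13), $n^\alpha\sum_zp(z)d^2$ is bounded, and $\Gamma^n_r\to2\chi\mathcal E(f_r)$ in $L^2$, with norms bounded uniformly in $n$ and $r$. Thus $M^n_t$ is bounded in $L^2$. By the martingale central limit theorem, $M^n$ converges in law to a continuous Gaussian martingale with quadratic variation (2).

**Tightness of the field.** By Lindeberg's theorem and (4), $Y^n_t(g)$ converges in law to $N(0,\chi\|g\|^2)$ for each $t$ and each $g\in\mathcal S$.

Take $f$ independent of time in (9). The linear term and $B^n$ are continuous and start at $0$. By (14) and Proposition 5, their increments have second moments at most $C_f\tau^{4/3}$. Kolmogorov's criterion makes both tight in $C([0,T];\mathbb R)$. Hence $Y^n(f)$ is tight, with continuous limit points. By Mitoma's criterion $Y^n$ is tight, and every limit point is continuous and stationary.

## 6. Identification of the limit

Pass to a subsequence along which $Y^n\to Y$ in law. We use the following elementary principle for random vectors. Suppose $Z^n_k\to Z_k$ in law for each $k$, and that $\|Z_k-Z\|_2$ and $\limsup_n\|Z^n_k-Z^n\|_2$ tend to $0$ as $k\to\infty$. Then $Z^n\to Z$ in law.

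**Lemma 7.** *Any finite collection of the variables $Y^n_t(g)$ with $g\in\mathcal S$, $R_t(Y^n,f)$ and $A^\varepsilon_{s,t}(Y^n,f)$ converges jointly in law to the corresponding collection for $Y$.*

*Proof.* The variables $Y^n_t(g)$ with $g\in\mathcal S$ converge jointly because $Y$ is continuous. This extends to $g\in H^1$ and to $g=\iota_\varepsilon(u-\cdot)$. Indeed, approximate $g$ in $L^2$ by $\varphi\in\mathcal S$, and note that $E\,Y^n_t(g-\varphi)^2\to\chi\|g-\varphi\|^2$ by (4).

Each integral in $R_t$ or $A^\varepsilon_{s,t}$ has the form $\int X^n(e)\,\nu(de)$. Here $\nu$ is a probability measure proportional to $dr$ or to $dr\,du/(1+u^2)$, and $X^n(e)$ is a deterministic multiple of one of the variables above or of its square. Independence gives $E\,Y^n_r(g)^4\le3|g|_n^4$, so $\sup_{n,e}E\,X^n(e)^2<\infty$. The same bound holds for $Y$.

Sample $e_1,\dots,e_k$ from $\nu$, independently of each other and of the processes. The average $k^{-1}\sum_lX^n(e_l)$ approximates the integral within $O(k^{-1/2})$ in $L^2$, uniformly in $n$, and likewise for $Y$. For fixed $k$ these averages converge jointly with the other variables, as one sees by conditioning on the sample. Let $k\to\infty$. ∎

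**The energy estimate.** Let $\alpha=3/2$. Apply Proposition 6 with $\varepsilon$ and with $\delta$, and subtract. Lemma 7 and Fatou's lemma give
$$\|A^\varepsilon_{s,t}(Y,f)-A^\delta_{s,t}(Y,f)\|_2\le C\tau^{1/2}\big(\varepsilon^{1/4}+\delta^{1/4}\big)\sup_r\|f_r'\|.$$
This proves (3), so $A_t(Y,f)=\lim_{\varepsilon\to0}A^\varepsilon_{0,t}(Y,f)$ exists in $L^2$. The two terms on the left may use different kernels $h$, so the limit does not depend on $h$.

In the same way, Proposition 6 and (8) give
$$\|A^\varepsilon_{s,t}(Y,f)\|_2\le C\big(\tau^{2/3}+\tau^{1/2}\varepsilon^{1/4}\big)\sup_r\|f_r'\|.$$
Letting $\varepsilon\to0$, we get $E(A_t-A_s)^2\le C\tau^{4/3}\sup_r\|f_r'\|^2$. So $A$ has a continuous version.

**The martingale problem.** Put $M_t=R_t(Y,f)$ if $\alpha<3/2$, and $M_t=R_t(Y,f)+mA_t(Y,f)$ if $\alpha=3/2$. This process is continuous and adapted to the completed filtration of $Y$.

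If $\alpha<3/2$, then (14) and Proposition 5 give $\|M^n_t-R_t(Y^n,f)\|_2\to0$. If $\alpha=3/2$, then (14) and Propositions 5 and 6 give
$$\limsup_n\big\|M^n_t-R_t(Y^n,f)-mA^\varepsilon_{0,t}(Y^n,f)\big\|_2\le C_f\,\varepsilon^{1/4}.$$
In both cases, Lemma 7 and the approximation principle show that the finite-dimensional distributions of $(Y^n,M^n)$ converge to those of $(Y,M)$.

Let $\Phi(Y)$ be a bounded continuous function of finitely many variables $Y_r(g)$ with $r\le s$. Then $E[(M^n_t-M^n_s)\Phi(Y^n)]=0$. This identity passes to the limit because $M^n_t$ and $M^n_s$ are bounded in $L^2$. So $M$ is a martingale in the filtration of $Y$. It has the Gaussian law found in Section 5, so its quadratic variation is (2).

This proves part 2 of the theorem. It also shows that, for $\alpha<3/2$, every limit point is a stationary Ornstein–Uhlenbeck solution.

**Uniqueness of the Ornstein–Uhlenbeck solution.** The operator $\mathcal L$ is the Fourier multiplier with symbol
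$$\psi(k)=\int p_\rho(w)\big(e^{ikw}-1-ik\theta(w)\big)\,dw.$$
By scaling, $\psi(\pm k)=k^\alpha\psi(\pm1)$ for $k>0$, with an additional constant multiple of $k\log k$ when $\alpha=1$. So $\psi$ is smooth away from $0$.

Let $\mathcal S_0$ be the space of real functions whose Fourier transforms lie in $C_c^\infty(\mathbb R\setminus\{0\})$. It is dense in $L^2(\mathbb R)$. For $g\in\mathcal S_0$, the function $f_r=e^{(t-r)\mathcal L}g$ is a test function with values in $\mathcal S_0$, and $(\partial_r+\mathcal L)f_r=0$. Hence, for any stationary Ornstein–Uhlenbeck solution $Y$,
$$Y_t(g)-Y_s\big(e^{(t-s)\mathcal L}g\big)$$
is an increment of a continuous martingale with deterministic quadratic variation. By Lévy's theorem it is independent of the past up to time $s$, and it is centred Gaussian with variance $2\chi\int_s^t\mathcal E(f_r)\,dr$.

By induction on the number of times, the law of every sum $\sum_lY_{t_l}(g_l)$ with $g_l\in\mathcal S_0$ is therefore determined by the law of $Y_0$, which is white noise. By density and stationarity, the same holds for $g_l\in\mathcal S$. So the solution is unique in law, and the whole sequence $Y^n$ converges. This proves part 1. ∎

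## Appendix. The power of $\varepsilon$ in (3) is optimal

This appendix is not used in the proof. Take $\alpha=3/2$ and $c^+=c^-$. Then $m=0$, and the limit $Y$ is the Gaussian Ornstein–Uhlenbeck process with $\psi(k)=-\kappa|k|^{3/2}$ for some $\kappa>0$. For nonzero $f\in\mathcal S$, Wick's formula shows that $E(A^\varepsilon_{0,t}-A^{\varepsilon/2}_{0,t})^2$ is a positive constant times
$$\iint|\widehat{f'}(k+l)|^2\,\Big|\hat h(\varepsilon k)\hat h(\varepsilon l)-\hat h\big(\tfrac{\varepsilon k}2\big)\hat h\big(\tfrac{\varepsilon l}2\big)\Big|^2\int_0^t\!\!\int_0^te^{-\kappa|r-r'|(|k|^{3/2}+|l|^{3/2})}\,dr\,dr'\,dk\,dl.$$
Substitute $k=a/\varepsilon$ and $l=b-a/\varepsilon$. Fatou's lemma gives, for some $c>0$,
$$\liminf_{\varepsilon\to0}\varepsilon^{-1/2}E\big(A^\varepsilon_{0,t}-A^{\varepsilon/2}_{0,t}\big)^2\ge c\,t\,\|f'\|^2\int\frac{\big(|\hat h(a)|^2-|\hat h(a/2)|^2\big)^2}{|a|^{3/2}}\,da.$$
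The last integral is positive, because $|\hat h|$ is continuous, equals $1$ at $0$ and vanishes at infinity. So the power $\varepsilon^{1/2}$ in (3) cannot be improved.
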